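\documentclass[aps,prd,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}

\begin{document}

\title{Determining $|V_{cb}|$ from $B^{0}\to D^{*-}\ell^{+}\nu_{\ell}$ to all orders in the BGL expansion with guaranteed coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exclusive determinations of $|V_{cb}|$ truncate the Boyd-Grinstein-Lebed (BGL) series at an order chosen from the stability of the fit or from a model selection rule. We prove how much the discarded terms can matter. Every set of form factors allowed by unitarity has a polynomial counterpart, with the same $|V_{cb}|$, whose data lie within an explicit statistical distance $\delta$ of its own. Truncation then shifts any estimator by at most $\delta$ standard deviations and changes the coverage of any interval by at most $\delta/2$. The result requires no linearization and holds for any binning and detector response. For the untagged Belle sample and the Lattice QCD (LQCD) input used by Ferlewicz, Urquijo and Waheed, we find $\delta<0.064$ in BGL(3,3,3) and $\delta<0.001$ in BGL(4,4,4). The latter order remains sufficient for $10^{10}$ decays. The bound is extended to other LQCD inputs and to subthreshold cuts. We also derive, with its exact asymptotic constant, the smallest error with which $|V_{cb}|$ can be determined to all orders from $N$ events. It falls as $(\ln N)^{3/2}/\sqrt N$ with LQCD input at zero recoil alone, and as $(\ln N)^{1/2}/\sqrt N$ with input at non-zero recoil.
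\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The Cabibbo-Kobayashi-Maskawa matrix element $|V_{cb}|$ sets the rate of most $b$-quark decays and enters many Standard Model predictions in flavor physics. Its two determinations from semileptonic decays continue to disagree. The 2026 averages~\cite{PDG} are
\begin{equation}
|V_{cb}|=(42.0\pm0.5)\times10^{-3}
\end{equation}
from inclusive decays and
\begin{equation}
|V_{cb}|=(39.5\pm0.5)\times10^{-3}
\end{equation}
from exclusive decays, among which $B^{0}\to D^{*-}\ell^{+}\nu_{\ell}$ plays a leading role.

The form factors of this decay are usually written as the power series of Boyd, Grinstein and Lebed (BGL)~\cite{BGL}, whose coefficients are bounded by unitarity. The full series is model independent, but a fit can contain only a few of its terms. Ferlewicz, Urquijo and Waheed~\cite{FUW} showed that four Lattice QCD (LQCD) values at non-zero recoil stabilize a fit to the untagged Belle data~\cite{Belle} at quadratic order. They obtained
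\begin{equation}
\mathcal F(1)\eta_{\rm EW}|V_{cb}|=(35.02\pm0.29\pm0.88)\times10^{-3},
\label{eq:FUW}
\end{equation}
and based its model independence on the agreement between configurations up to that order.

Complete LQCD calculations have since appeared~\cite{FNAL,JLQCD,HPQCD}, and the truncation is now treated in several ways. The order may be raised until the result stops changing~\cite{GJS}, or selected by a nested hypothesis test~\cite{BLR,BelleII} or an information criterion~\cite{PB}. In toy samples generated at a finite order, Ref.~\cite{PB} found undercoverage for both selection rules and correct coverage for an average over orders. Unitarity may also be imposed as a prior~\cite{FJT}, an approach used in recent fits that include cubic terms~\cite{BJ,BHJ}. The dispersive matrix method~\cite{DM} bounds the form factors between input points without a series. It carries the same information as BGL, and both must be modified when subthreshold cuts are present~\cite{GG,Gubernari}. These studies bound the form factors point by point, or test a procedure on chosen examples. To our knowledge, none bounds the bias or the coverage of a fitted $|V_{cb}|$ for all form factors that unitarity allows.

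In this study we derive such a bound. It depends on the experiment only through the size of the sample, so that a sufficient order can be fixed before the data are examined. We then find the best precision that any all-order determination can reach with a large sample, which quantifies the benefit of non-zero recoil input observed in Ref.~\cite{FUW}. We perform no fit and give no new central value. All numerical bounds are evaluations of closed formulas.

Sections~\ref{sec:Overview} and~\ref{sec:FF} set out the description of the data and of the form factors. Section~\ref{sec:Method} introduces the statistical distance and constructs the polynomial counterpart of a form factor. The all-order guarantee follows in Section~\ref{sec:BGL}. LQCD input at non-zero recoil is added in Section~\ref{sec:LQCD}, and Section~\ref{sec:Conc} concludes. Two derivations are completed in the appendices.

\section{Analysis overview}
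\label{sec:Overview}

We write $v=\eta_{\rm EW}|V_{cb}|$, $r=m_{D^*}/m_B$ and $q^2=m_B^2(1-2wr+r^2)$, where $w$ is the hadronic recoil. The decay angles are those of Ref.~\cite{FUW}, with $d\Omega=d\cos\theta_\ell\,d\cos\theta_V\,d\chi$. For massless leptons and a narrow $D^*$, the differential rate is the squared modulus of a single amplitude,
\begin{align}
\frac{d\Gamma}{dw\,d\Omega}&=\frac{3G_F^2v^2m_Br^2}{1024\pi^4}\sqrt{w^2-1}\,q^2\,|\mathcal A|^2,
\label{eq:rate}\\
\mathcal A&=\sin\theta_V(1-\cos\theta_\ell)e^{i\chi}H_+\nonumber\\
&\quad-\sin\theta_V(1+\cos\theta_\ell)e^{-i\chi}H_-\nonumber\\
&\quad-2\sin\theta_\ell\cos\theta_V H_0 .\nonumber
\end{align}

The selected signal decays form a Poisson process in the true values of the four observables, with intensity
\begin{equation}
\lambda=\mathcal N\tau_B\,\epsilon(w,\Omega)\,\frac{d\Gamma}{dw\,d\Omega}.
\label{eq:intensity}
\end{equation}
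Here $\mathcal N$ is the product of the number of $B$ mesons, the number of lepton flavors and an upper limit on the probability that a decay is selected. The remaining efficiency obeys $0\le\epsilon\le1$. We quote sample sizes as $N=0.05\,\mathcal N$, which is approximately the signal yield for $\epsilon=1$, and define $\Gamma_0=0.05/\tau_B$. The LQCD input is an independent Gaussian vector with covariance $\mathcal C$, whose mean $\mu$ is given by the true form factors.

The detector resolution, backgrounds, calibration measurements and any toy Monte Carlo (MC) sampling are described by auxiliary random variables. We assume that their distribution does not depend on $v$ or on the form factors. The output of an analysis, whether binned, forward-folded or unfolded, is then a function of the selected decays, the LQCD vector and the auxiliary variables. When two hypotheses are compared, nuisance parameters take the same true values in both.

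\section{Form factor parametrization}
\label{sec:FF}

The helicity amplitudes are $H_0=\mathcal F_1/\sqrt{q^2}$ and $H_\pm=f\mp m_B^2r\sqrt{w^2-1}\,g$. Each form factor $X=f,\mathcal F_1,g$ is expanded as
\begin{equation}
X=\frac{a^X(z)}{P(z)\phi_X(z)},\qquad a^X(z)=\sum_{k=0}^{\infty}a_k^Xz^k,
\end{equation}
with real coefficients and $z=(\sqrt{w+1}-\sqrt2)/(\sqrt{w+1}+\sqrt2)$. The physical region is $0\le z\le z_m$, where
\begin{equation}
z_m=\left(\frac{1-\sqrt r}{1+\sqrt r}\right)^2=0.05608 .
\end{equation}
The Blaschke factor $P=\prod_P(z-z_P)/(1-zz_P)$ is $P_A$ for $f$ and $\mathcal F_1$, and $P_V$ for $g$. The outer functions $\phi_X$ are listed in Appendix~\ref{app:width} and the inputs in Table~\ref{tab:inputs}.

With $\|a^X\|^2=\sum_k(a_k^X)^2$, unitarity requires~\cite{BGL}
\begin{equation}
\|a^f\|^2+\|a^{\mathcal F_1}\|^2\le1,\qquad\|a^g\|^2\le1 .
\label{eq:unitarity}
\end{equation}
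We call $a=(a^f,a^g,a^{\mathcal F_1})$ \emph{allowed} if it obeys Eq.~\ref{eq:unitarity} and the zero-recoil relation $a_0^{\mathcal F_1}=\sqrt{z_m/2}\,a_0^f$. The configuration BGL$(n_f,n_g,n_{\mathcal F_1})$ consists of polynomials of these degrees that obey the same relation. For a reason given below, we relax the right-hand sides of Eq.~\ref{eq:unitarity} to $1.05$ in truncated configurations.

The rate depends only on $\tilde a=va$. Appendix~\ref{app:width} shows that the total width is
\begin{align}
\Gamma[\tilde a]=\int_0^{z_m}\!dz\,\sqrt z\,\Big\{&U_A\big[(\tilde a^{\mathcal F_1})^2+Q\,(\tilde a^f)^2\big]\nonumber\\
&+U_V\,zQ\,(\tilde a^g)^2\Big\},
\label{eq:width}
\end{align}
where $Q(z)=(z_m-z)/(1-z_mz)$ and, for $i=A,V$,
\begin{equation}
U_i(z)=\frac{G_F^2m_B^7\chi_i(1+\sqrt r)^{20}}{4\pi^2n_IP_i(z)^2}\left(\frac{1-z_mz}{1-z}\right)^{10}.
\label{eq:U}
\end{equation}
It also shows that throughout the physical region
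\begin{equation}
0.887\,U_i(0)\le U_i(z)\le\frac{U_i(z)}{1-z_mz}\le U_i(0).
\label{eq:Ubounds}
\end{equation}
To this accuracy the three terms in Eq.~\ref{eq:width} have the Jacobi weights $z^\alpha(z_m-z)^\beta$, with
\begin{equation}
(\alpha,\beta)=(\tfrac12,0),\ (\tfrac12,1),\ (\tfrac32,1)
\end{equation}
for $\mathcal F_1$, $f$ and $g$, respectively.

\begin{table}[tb]
\caption{Inputs, taken from Ref.~\cite{FUW}, and quantities derived from them. The labels $A$ and $V$ refer to the $1^+$ and $1^-$ channels.}
\label{tab:inputs}
\begin{ruledtabular}
\begin{tabular}{ll}
$m_B$, $m_{D^*}$ & $5.27963$, $2.01026$ GeV\\
$\tau_B$ & $1.520$ ps\\
$G_F$ & $1.16637\times10^{-5}$ GeV$^{-2}$\\
$n_I$ & $2.6$\\
$\chi_A$, $\chi_V$ & $3.07\times10^{-4}$, $5.28\times10^{-4}$ GeV$^{-2}$\\
$B_c$ masses ($A$) & $6.730$, $6.736$, $7.135$, $7.142$ GeV\\
$B_c$ masses ($V$) & $6.337$, $6.899$, $7.012$, $7.280$ GeV\\
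\hline
$-z_P$ ($A$) & $0.3986$, $0.4008$, $0.6268$, $0.6337$\\
$-z_P$ ($V$) & $0.2878$, $0.4690$, $0.5314$, $0.8899$\\
$P_A(0)$, $P_V(0)$ & $0.06345$, $0.06384$\\
$U_A(0)$, $U_V(0)$ & $1.727\times10^{-4}$, $2.935\times10^{-4}$ GeV\\
$\Gamma_0$ & $2.165\times10^{-14}$ GeV\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The statistical distance method}
\label{sec:Method}

Two hypotheses whose data have nearly the same distribution must give nearly the same outcome in every analysis. This is the basis of Le Cam's comparison of experiments~\cite{LeCam}. The inequalities of this section are known in that setting, for Poisson data~\cite{Tsang} and for means and variances~\cite{Nishiyama,DSH}, and we derive them in the form needed here.

Consider the hypotheses $(\tilde a,\mu)$ and $(\tilde a',\mu')$. Let $\psi$ and $\psi'$ be the square roots of their probability densities for the complete data, and define $\cos\Theta=\int\psi\psi'$. This overlap factorizes. The auxiliary variables contribute $1$. The LQCD vector contributes $\exp(-\delta_{\rm lat}^2/8)$, where
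\begin{equation}
\delta_{\rm lat}^2=(\mu-\mu')^T\mathcal C^{-1}(\mu-\mu').
\end{equation}
Summing over the number of selected decays gives the last factor,
\begin{equation}
e^{-\frac12\int(\lambda+\lambda')}\sum_{k}\frac{\big(\int\sqrt{\lambda\lambda'}\big)^k}{k!}=e^{-\frac12\int(\sqrt\lambda-\sqrt{\lambda'})^2}.
\end{equation}

By Eq.~\ref{eq:rate}, $\sqrt\lambda$ is the modulus of a linear function of $\tilde a$. The triangle inequality therefore bounds $(\sqrt\lambda-\sqrt{\lambda'})^2$ by the intensity that $\tilde a-\tilde a'$ would produce on its own. No interference term appears. Since $\epsilon\le1$, we obtain $\cos\Theta\ge e^{-\delta^2/8}$ with
\begin{equation}
\delta^2=\frac{4N}{\Gamma_0}\,\Gamma[\tilde a-\tilde a']+\delta_{\rm lat}^2 .
\label{eq:delta}
\end{equation}
As $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, it follows that $\Theta\le\delta/2$.

Let any statement about the data have probabilities $p$ and $p'$ under the two hypotheses. The Cauchy-Schwarz inequality, applied where the statement is true and where it is false, gives $\cos\Theta\le\sqrt{pp'}+\sqrt{(1-p)(1-p')}$. Hence
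\begin{equation}
\big|\arcsin\sqrt p-\arcsin\sqrt{p'}\big|\le\delta/2,
\label{eq:prob}
\end{equation}
and in particular $|p-p'|\le\delta/2$.

Next, let an estimator $T$ have means $t,t'$ and standard deviations $\sigma,\sigma'$. In the identity
\begin{equation}
(t'-t)\cos\Theta=\int(T-t)\psi\psi'-\int(T-t')\psi\psi',
\end{equation}
the function $(T-t)\psi$ has norm $\sigma$ and is orthogonal to $\psi$. The first integral is thus at most $\sigma\sin\Theta$ in magnitude, and likewise the second is at most $\sigma'\sin\Theta$. This gives $|t'-t|\le(\sigma+\sigma')\tan\Theta$. The distance $\delta$ is additive along the straight segment from $(\tilde a,\mu)$ to $(\tilde a',\mu')$. Dividing the segment into ever shorter pieces yields
\begin{equation}
|t'-t|\le\delta\,\bar\sigma,
\label{eq:shift}
\end{equation}
where $\bar\sigma$ is the supremum of the standard deviation of $T$ on the segment. The argument also applies at fixed values of the calibration measurements, in which case $\bar\sigma$ excludes the corresponding systematic uncertainties.

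\subsection{Using the statistical distance method}
\label{sec:Using}

We need a polynomial $b^X$ of degree $n$ that is close to $a^X$. A fit can absorb most of each higher power of $z$ into its lower coefficients, so the Taylor polynomial is a poor choice. We instead interpolate $a^X$ at nodes $z_0,\dots,z_n$ in $[0,z_m]$ such that
\begin{equation}
z_0=0,\qquad\sum_jz_j\le0.15 .
\label{eq:nodes}
\end{equation}
The node at zero preserves $\mathcal F(1)$ and the zero-recoil relation. We drop the label $X$ in the next two paragraphs.

Let $\omega(z)=\prod_j(z-z_j)$. Newton's remainder formula reads
\begin{equation}
a(z)-b(z)=\omega(z)\sum_{k\ge0}a_{n+1+k}\,h_k(z_0,\dots,z_n,z),
\end{equation}
where $h_k$ is the sum of all monomials of degree $k$ in its arguments. In the physical region $0\le h_k\le(0.15+z_m)^k$. The Cauchy-Schwarz inequality then gives
\begin{equation}
|a(z)-b(z)|\le\kappa\,\|a\|\,|\omega(z)|,\qquad\kappa=1.022,
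\label{eq:remainder}
\end{equation}
since $[1-(0.15+z_m)^2]^{-1/2}<1.022$.

Interpolation can raise the norm, but only slightly. Set $\rho=0.15/\ln2$ and define $|p|_\rho=\sum_k|p_k|\rho^k$ for a polynomial $p$. By Eq.~\ref{eq:nodes},
\begin{equation}
|z^{n+1}-\omega|_\rho=\prod_j(\rho+z_j)-\rho^{n+1}\le\rho^{n+1}.
\end{equation}
Replacing a factor $z^{n+1}$ by $z^{n+1}-\omega$ in a monomial therefore lowers its degree, preserves its values at the nodes and does not increase $|\cdot|_\rho$. By repetition, the interpolant of $z^k$ with $k>n$ has $|\cdot|_\rho\le\rho^k$, and so has norm at most $\rho^{k-n}$. Splitting $a$ into its terms of degree at most $n$ and above $n$,
\begin{equation}
\|b\|\le\|a_{\le n}\|+\frac{\rho\,\|a_{>n}\|}{\sqrt{1-\rho^2}}\le\frac{\|a\|}{\sqrt{1-\rho^2}} .
\end{equation}
Thus $\|b\|^2\le1.05\,\|a\|^2$, and $b$ belongs to the truncated configuration defined in Section~\ref{sec:FF}.

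We now compare $(v,a)$ with $(v,b)$. Inserting Eqs.~\ref{eq:width}, \ref{eq:Ubounds} and~\ref{eq:remainder} into Eq.~\ref{eq:delta}, and using Eq.~\ref{eq:unitarity}, we find for every allowed $a$
\begin{align}
\delta^2&\le\left(\frac{v}{0.04}\right)^2\frac{N}{10^6}\,d^2+\delta_{\rm lat}^2,
\label{eq:master}\\
d^2&=\max\big(d^f,d^{\mathcal F_1}\big)^2+(d^g)^2 .\nonumber
\end{align}
With $x=z/z_m$ and $x_j=z_j/z_m$, the constants are
\begin{align}
d^X&=C_i\,z_m^{\,n+(3+\alpha+\beta)/2}\sqrt{I},
\label{eq:dX}\\
I&=\int_0^1x^\alpha(1-x)^\beta\prod_{j=0}^n(x-x_j)^2\,dx .\nonumber
\end{align}
Here $C_i=80\,\kappa\,[U_i(0)/\Gamma_0]^{1/2}$, so that $C_A=7.302\times10^6$ and $C_V=9.519\times10^6$.

\section{Higher order BGL}
\label{sec:BGL}

Equations~\ref{eq:prob}, \ref{eq:shift} and~\ref{eq:master} give our main result. \emph{Suppose that an interval contains $v$ with probability at least $p$ whenever the true form factors lie in a given truncated configuration. Then for all allowed form factors, of any order, it contains $v$ with probability at least}
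\begin{equation}
\sin^2\!\big(\arcsin\sqrt p-\delta/2\big),
\label{eq:coverage}
\end{equation}
\emph{provided the argument is positive. Likewise, the bias of any estimator of $v$ exceeds its largest bias within the configuration by at most $\delta\bar\sigma$.} The same holds for $\mathcal F(1)v$.

The interval may come from a $\chi^2$ profile, a posterior distribution or the toy MC method of Ref.~\cite{FUW}. Its coverage has only to be established on a finite-dimensional family, where a Neyman construction ensures it by design. Conversely, an interval valid to all orders must be valid for all polynomials obeying Eq.~\ref{eq:unitarity}. Apart from $\delta$ and the $5\%$ relaxation, the two requirements coincide.

We first take LQCD input at zero recoil only, so that $\delta_{\rm lat}=0$. Among monic polynomials $\pi$ of degree $n$, the integral $\int_0^1x^A(1-x)^B\pi^2dx$ is minimized by the Jacobi polynomial~\cite{Szego}. The minimum is
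\begin{align}
J_n(A,B)={}&\frac{n!\,\Gamma(n+A+1)\,\Gamma(n+B+1)}{\Gamma(2n+A+B+1)}\nonumber\\
&\times\frac{\Gamma(n+A+B+1)}{\Gamma(2n+A+B+2)},
\end{align}
and the zeros sum to $n(n+A)/(2n+A+B)$. We choose these zeros as $x_1,\dots,x_n$, with $A=\alpha+2$ and $B=\beta$. Then $I=J_n(\alpha+2,\beta)$. For $n\le4$ the zeros sum to less than $2.5$, so Eq.~\ref{eq:nodes} holds. For example, $J_3(5/2,0)=2.207\times10^{-5}$ gives $d^{\mathcal F_1}=0.0391$. The results are listed in Table~\ref{tab:d}.

\begin{table}[tb]
\caption{The constants of Eq.~\ref{eq:master}, rounded up, for polynomials of degree $n$. In the lower block the LQCD input also contains $h_{A_1}$ and $h_V$ at $w=1.04$ and $1.08$, and $d^{\mathcal F_1}$ is unchanged. In both blocks $\delta_{\rm lat}=0$.}
\label{tab:d}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $n=1$ & $n=2$ & $n=3$ & $n=4$\\
\hline
\multicolumn{5}{l}{LQCD at zero recoil}\\
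$d^{\mathcal F_1}$ & $251$ & $3.04$ & $0.0392$ & $5.20\times10^{-4}$\\
$d^{f}$ & $29.9$ & $0.366$ & $0.00473$ & $6.29\times10^{-5}$\\
$d^{g}$ & $6.56$ & $0.0751$ & $0.000928$ & $1.20\times10^{-5}$\\
$d$ & $251$ & $3.04$ & $0.040$ & $5.2\times10^{-4}$\\
\hline
\multicolumn{5}{l}{LQCD as in Ref.~\cite{FUW}}\\
$d^{f}$ & -- & $4.41$ & $0.0311$ & $2.93\times10^{-4}$\\
$d^{g}$ & -- & $1.21$ & $0.00785$ & $6.96\times10^{-5}$\\
$d$ & -- & $4.57$ & $0.040$ & $5.3\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The Belle sample contains $750\times10^6$ neutral $B$ mesons and uses two lepton flavors and a decay chain with branching fraction $0.677\times0.0391$~\cite{FUW}. To avoid any assumption on the efficiency, we take this branching fraction as the upper limit on the selection probability. This gives $N<2.1\times10^6$. For any $v\le0.044$ we obtain
\begin{equation}
\begin{aligned}
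\delta&<0.064&&\text{in BGL(3,3,3)},\\
\delta&<0.001&&\text{in BGL(4,4,4)}.
\end{aligned}
\label{eq:Belle}
\end{equation}
A $95\%$ interval at cubic order thus has at least $93.5\%$ coverage to all orders, and a nominal level of $96.4\%$ guarantees $95\%$. For a cubic fit with $\bar\sigma=1.5\times10^{-3}$, the total uncertainty found for these data in Ref.~\cite{GJS}, the truncation bias is below $0.1\times10^{-3}$. This is $4\%$ of the difference between the inclusive and exclusive averages. At quartic order, $\delta<0.06$ even for $N=10^{10}$.

The choice of nodes is essential. The customary estimate from the Taylor remainder~\cite{BGL} corresponds to placing every node at zero. It gives $d^{\mathcal F_1}=2.7$ at cubic order, almost 70 times our value, and provides no useful guarantee.

Little further improvement is possible. Take $a^X=z^{n+1}$ with the other two series zero, and let $b$ be any polynomial of degree $n$ with the same zero-recoil values. Then $a^X-b^X$ is $z$ times a monic polynomial. The minimum property of $J_n$ and the lower limit in Eq.~\ref{eq:Ubounds} show that no choice of $b$ reduces $d^X$ by more than a factor $\sqrt{0.887}/\kappa=0.92$. Cubic order in $\mathcal F_1$ is therefore the lowest at which Eq.~\ref{eq:delta} can be made small for $N$ of order $10^6$. This does not imply that Eq.~\ref{eq:FUW} is significantly biased, since a real analysis retains only part of the information in the events.

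\subsection{Subthreshold cuts}

The form factors have branch cuts below the $BD^*$ threshold, beginning at $\sqrt{q^2}=m_{B_c}+m_\pi$ or above~\cite{Gubernari}. These lie within $-1\le z\le-0.3$. We separate them with a Cauchy integral, in the spirit of Ref.~\cite{CN}. Assuming square-integrable boundary values,
\begin{equation}
a^X(z)=a^X_{\rm reg}(z)+\frac1\pi\int_{-1}^{-0.3}\frac{\Delta^X(\zeta)}{\zeta-z}\,d\zeta ,
\end{equation}
where $\Delta^X$ is the imaginary part on the upper edge of the cut. The first term contains the Fourier modes of $a^X$ on the unit circle with non-negative frequency. The dispersive bound limits the mean square on that circle, so $a_{\rm reg}$ still obeys Eq.~\ref{eq:unitarity}.

Let $M^2$ bound both $\int[(\Delta^f)^2+(\Delta^{\mathcal F_1})^2]d\zeta$ and $\int(\Delta^g)^2d\zeta$. The interpolation remainder of $1/(\zeta-z)$ is $\omega(z)/[(\zeta-z)\omega(\zeta)]$, whose magnitude is at most $|\omega(z)|\,|\zeta|^{-n-2}$. By the Cauchy-Schwarz inequality, $\kappa$ is replaced in Eq.~\ref{eq:master} by
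\begin{equation}
\kappa+\frac M\pi\left[\frac{0.3^{-(2n+3)}}{2n+3}\right]^{1/2}.
\end{equation}
This multiplies $d$ by at most $1+24M$ at cubic order and $1+71M$ at quartic order.

Unitarity does not fix $M$, which must be estimated separately. However, even $M=1$, far above the zero-recoil value $a_0^f\approx0.013$, gives $\delta<0.064$ for the Belle sample in BGL(4,4,4). The norm of $b$ may now exceed the relaxed limit, so this guarantee applies to intervals that are valid without a unitarity cut on the polynomials.

\section{Additional data from LQCD}
\label{sec:LQCD}

Input at non-zero recoil could spoil the guarantee, because strongly correlated LQCD values can make $\delta_{\rm lat}$ large for a small change in the form factors. We first show how to avoid this, and then determine what such input gains. Subthreshold cuts are neglected in Section~\ref{sec:Limit}.

\subsection{Impact of LQCD constraints on the truncation}

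If the LQCD points are used as nodes, $b$ reproduces the LQCD values and their ratios exactly. Then $\delta_{\rm lat}=0$ for any covariance matrix. Suppose there are $L$ such points, all with $0<x_j\le x_L$, and let $\pi$ be the monic polynomial formed from the other $n-L$ non-zero nodes. For $x\ge x_L/2$ each LQCD factor obeys $|x-x_j|\le x$. For smaller $x$ it obeys $|x-x_j|\le x_L$, while $|\pi|\le1$. Hence
\begin{equation}
I\le\int_0^1x^{\alpha+2+2L}(1-x)^\beta\pi^2dx+\frac27\,x_L^{2L}\left(\frac{x_L}{2}\right)^{7/2}.
\label{eq:Ilat}
\end{equation}

The input of Ref.~\cite{FUW} constrains $f$ and $g$ at $w=1.04$ and $1.08$, so $L=2$ and $x_L=0.175$. Choosing $\pi$ to be a Jacobi polynomial makes the integral equal to $J_{n-2}(\alpha+6,\beta)$. The second term is $5.3\times10^{-8}$, and the nodes sum to less than $0.13$ for $n\le4$. This gives the lower block of Table~\ref{tab:d}. The value of $d$ is still dominated by $\mathcal F_1$ at cubic and quartic order, and Eq.~\ref{eq:Belle} and its consequences hold unchanged with this input.

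References~\cite{FNAL,JLQCD} each provide all form factors at three points with $w\le1.2$, for which $x_L=0.425$. In BGL(4,4,4) we take the last node at $z_m$. This also preserves the relation at $q^2=0$ between $\mathcal F_1$ and the pseudoscalar form factor, which does not enter the rate and is interpolated at the same nodes. The nodes sum to less than $0.13$, and Eq.~\ref{eq:Ilat} gives $I\le1.751\times10^{-3}$ for $\mathcal F_1$. With common nodes, Eq.~\ref{eq:dX} implies $d^f\le d^{\mathcal F_1}$ and $d^g\le0.037\,d^{\mathcal F_1}$. We find
\begin{equation}
d<0.020,\qquad\delta_{\rm lat}=0,
\end{equation}
for either calculation.

When several calculations are combined, there are too many points to use as nodes. We then take the Chebyshev nodes $z_j=z_m\sin^2(j\pi/2n)$, which include both end points and obey Eq.~\ref{eq:nodes} for $n\le4$. They satisfy $|\omega|\le4(z_m/4)^{n+1}$. Let the input consist of $L$ values of the functions $a^X$, and let $\Lambda$ be the smallest eigenvalue of their covariance matrix. Equations~\ref{eq:remainder} and~\ref{eq:dX} give, in BGL(4,4,4),
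\begin{equation}
d<0.0015,\qquad\delta_{\rm lat}<2.3\times10^{-9}\sqrt{L/\Lambda}.
\end{equation}
At cubic order the two constants are $0.11$ and $1.6\times10^{-7}$. A single eigenvalue thus suffices to bound the truncation effect in a global fit.

\subsection{Attainable precision}
\label{sec:Limit}

The order required grows with the sample size, so the error of an all-order determination need not fall as $1/\sqrt{\mathcal N}$. To find how it does fall, consider an ideal experiment with $\epsilon=1$, perfect resolution and no background. Let LQCD give the three form factors exactly at a finite set of points $z_j<z_m$, of which the first is $z_1=0$. We assume that the form factors do not all vanish at any of these points, and that some allowed $a$ reproduces the input with strict inequalities in Eq.~\ref{eq:unitarity}.

For each estimator of $v$, take its largest root-mean-square error over all allowed form factors that match the input and over $v$ in a fixed interval $0<v_-\le v\le v_+$, with $v_-<v_+$. Let $\mathcal R$ be the infimum of this error over all estimators, including those that use the decay angles.

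The natural variable is the one of Refs.~\cite{CD,Ciulli}. It is the conformal map $y(z)$ of the unit disk onto an ellipse with foci $y(0)=1$ and $y(z_m)=-1$. The semi-axes of the ellipse sum to
\begin{equation}
R=\exp\left[\frac{\pi\,\mathbf K(\sqrt{1-z_m^2})}{2\,\mathbf K(z_m)}\right]=71.3,
\end{equation}
where $\mathbf K$ is the complete elliptic integral as a function of the modulus. We write the number of events per unit $y$ as $\mathcal Nv^2\gamma(y)\sqrt{1-y}$. The values $\gamma_j=\gamma(y_j)$ at $y_j=y(z_j)$ are fixed by the LQCD input.

Define $n_*=\ln\mathcal N/(2\ln R)$. Appendix~\ref{app:limit} proves that, as $\mathcal N\to\infty$,
\begin{equation}
\mathcal R^2\sim\frac{\sqrt2}{6\pi\gamma_1}\,\frac{n_*^3}{\mathcal N}
\label{eq:limit0}
\end{equation}
if the input is at zero recoil alone, and
\begin{equation}
\mathcal R^2\sim\frac{n_*}{4\pi\mathcal N}\Big[\sum_{j\ge2}\gamma_j(1-y_j)\sqrt{1+y_j}\Big]^{-1}
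\label{eq:limit1}
\end{equation}
if it includes any point at non-zero recoil. Here $\sim$ means that the ratio tends to one. Both limits are attained by a weighted count of events, with no fit.

A single point at non-zero recoil therefore reduces the variance by a factor of order $(\ln\mathcal N)^2$. The lower limits also hold for real detectors. Any procedure whose standard deviation falls as $1/\sqrt{\mathcal N}$, as that of a regular fixed-order fit does, must eventually be dominated by bias for some allowed form factors. We note that $n_*\approx2$ for the Belle sample. Equations~\ref{eq:limit0} and~\ref{eq:limit1} describe the scaling, while Eq.~\ref{eq:master} is the one to use at a given sample size.

\section{Conclusion}
\label{sec:Conc}

We have shown that the validity of a truncated BGL determination of $|V_{cb}|$ extends to every form factor allowed by unitarity, up to an explicit loss. The loss is set by the number of events that the unabsorbed part of the series would produce on its own. For the data and LQCD input of Ref.~\cite{FUW}, truncation at cubic order shifts any estimator by less than $0.064$ standard deviations. Quartic order covers $10^{10}$ decays with that input or, at the Belle sample size, large subthreshold cuts. The order of the fit can therefore be set by a bound rather than by a stability check or a selection rule. We have also obtained the exact asymptotic precision of an all-order determination, with and without LQCD input at non-zero recoil.

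The guarantee concerns truncation alone. It presumes that the detector model and the LQCD covariance are correct, and that the interval has its stated coverage within the truncated configuration. It does not reduce the experimental or LQCD uncertainties. For a fit that meets these conditions with small $\delta$, the omitted terms of the series cannot explain the difference from the inclusive value.

\appendix

\section{Verifying the expression for the width}
\label{app:width}

With $D=(1+r)(1-z)+2\sqrt r(1+z)$, the outer functions are~\cite{BGL}
\begin{align}
\phi_f&=\frac{4r}{m_B^2}\sqrt{\frac{n_I}{3\pi\chi_A}}\,\frac{(1+z)(1-z)^{3/2}}{D^4},\nonumber\\
\phi_{\mathcal F_1}&=\frac{4r}{m_B^3}\sqrt{\frac{n_I}{6\pi\chi_A}}\,\frac{(1+z)(1-z)^{5/2}}{D^5},\\
\phi_g&=16r^2\sqrt{\frac{n_I}{3\pi\chi_V}}\,\frac{(1+z)^2(1-z)^{-1/2}}{D^4}.\nonumber
\end{align}
Integrating Eq.~\ref{eq:rate} over the angles gives
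\begin{align}
\frac{d\Gamma}{dw}={}&\frac{G_F^2v^2m_Br^2}{48\pi^3}\sqrt{w^2-1}\,\big[\mathcal F_1^2+2q^2f^2\nonumber\\
&+2q^2m_B^4r^2(w^2-1)g^2\big].
\end{align}
Equations~\ref{eq:width} and~\ref{eq:U} follow on substituting
\begin{align}
w^2-1&=\frac{16z(1+z)^2}{(1-z)^4},&\frac{dw}{dz}&=\frac{8(1+z)}{(1-z)^3},\nonumber\\
D&=(1+\sqrt r)^2(1-z_mz),&q^2&=\frac{m_B^2D^2Q}{(1-z)^2}.
\end{align}

The logarithmic derivative of $U_i/(1-z_mz)$ is
\begin{equation}
\frac{10}{1-z}-\frac{9z_m}{1-z_mz}-2\sum_P\frac{1-z_P^2}{(z-z_P)(1-zz_P)} .
\end{equation}
In the physical region the first two terms total less than $10.1$. Since every $z_P$ is negative, the magnitude of the last term decreases with $z$. At $z_m$ it equals $10.6$ for $A$ and $10.9$ for $V$. Thus $U_i/(1-z_mz)$ decreases, and so does $U_i$. Finally,
\begin{equation}
\frac{U_i(z_m)}{U_i(0)}=(1+z_m)^{10}\frac{P_i(0)^2}{P_i(z_m)^2},
\end{equation}
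with $P_A(z_m)=0.08732$ and $P_V(z_m)=0.08900$. The ratio is $0.911$ for $A$ and $0.888$ for $V$, which establishes Eq.~\ref{eq:Ubounds}.

\section{Verifying the asymptotic precision}
\label{app:limit}

We adapt the projection-kernel approach to estimating analytic functions~\cite{GLT,AL}. By Eq.~\ref{eq:width}, $\gamma=c\,G$, where $c(y)$ is continuous, positive and independent of $a$ on $[-1,1]$, and
\begin{align}
G={}&\chi_AP_V^2\big[(a^{\mathcal F_1})^2+Q(a^f)^2\big]\nonumber\\
&+\chi_VP_A^2\,zQ\,(a^g)^2 .
\end{align}
In the unit disk $|P_i|\le1$, $|Q|\le1$ and $|a^X|^2\le\|a^X\|^2/(1-|z|^2)$. Hence $G$ is analytic in the ellipse and, for each $R'<R$, is bounded in the confocal ellipse with parameter $R'$, uniformly over allowed $a$. We use two theorems of Bernstein~\cite{Trefethen}. Such a function is approximated on $[-1,1]$ by a polynomial of degree below $n$ to within $O(R'^{-n})$. A polynomial of degree below $n$ that is bounded by $1$ on $[-1,1]$ is bounded by $R^n$ in the full ellipse.

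Write $\langle\varphi\rangle=\int_{-1}^1\varphi\sqrt{1-y}\,dy$, and let $p_k$ be the orthonormal Jacobi polynomials for this weight. Define $K_j(y)=\sum_{k<n}p_k(y)p_k(y_j)$ and $k_j=K_j(y_j)$. The standard estimates~\cite{Szego} are $|p_k(y)|\le p_k(1)$, $p_k(1)^2\sim2\sqrt2\,k^2/\pi$, and $p_k(y_j)=O(1)$ for $j\ge2$, together with
\begin{equation}
k_1\sim\frac{2\sqrt2}{3\pi}n^3,\qquad k_{j\ge2}\sim\frac{n}{\pi(1-y_j)\sqrt{1+y_j}} .
\label{eq:christoffel}
\end{equation}

The functions $e_j=K_j/\sqrt{k_j}$ satisfy $\langle e_j^2\rangle=1$. The Christoffel-Darboux formula gives
\begin{equation}
\langle(y-y_j)^2e_j^2\rangle\le\frac{p_n(y_j)^2+p_{n-1}(y_j)^2}{k_j}=O(1/n),
\end{equation}
so $e_j^2$ concentrates at $y_j$. For $j\ne l$, we split the interval between $y_j$ and $y_l$ and apply the Cauchy-Schwarz inequality on each part. It follows that
\begin{equation}
\langle e_je_l\varphi\rangle\to\delta_{jl}\,\varphi(y_j),
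\label{eq:concentration}
\end{equation}
uniformly over any bounded equicontinuous family of functions $\varphi$.

Let $S_n=\sum_j\gamma_j/k_j$ and fix $0<\xi<1$. We show that $\mathcal R^2$ is asymptotically at most $1/(4\mathcal NS_n)$ with $n=\lceil(1+\xi)n_*\rceil$, and at least the same expression with $n=\lfloor(1-\xi)n_*\rfloor$. Letting $\xi\to0$ and using Eq.~\ref{eq:christoffel} then gives Eqs.~\ref{eq:limit0} and~\ref{eq:limit1}.

For the upper limit, form the sums over events
\begin{equation}
Y_j=\frac{1}{\mathcal NG(y_j)}\sum_{\rm events}\frac{K_j(y)}{c(y)},\qquad Y=\sum_j\frac{\gamma_j}{k_jS_n}Y_j .
\end{equation}
The mean of $Y_j$ is $v^2\langle K_jG\rangle/G(y_j)$. The kernel reproduces polynomials of degree below $n$, so this mean differs from $v^2$ by $O(n^{3/2}R'^{-n})$. For $R'$ close enough to $R$, the difference is $o(\mathcal N^{-1/2})$. By Eq.~\ref{eq:concentration}, the covariance of $Y_j$ and $Y_l$ is
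\begin{equation}
\frac{v^2\langle K_jK_lG/c\rangle}{\mathcal NG(y_j)G(y_l)}=\frac{v^2\sqrt{k_jk_l}}{\mathcal N}\left[\frac{\delta_{jl}}{\gamma_j}+o(1)\right].
\end{equation}
The mean square of $E=Y-v^2$ is therefore $(1+o(1))\,v^2/(\mathcal NS_n)$, uniformly in $v$ and $a$.

The estimator $\hat v=\sqrt{\max(Y,0)}$ obeys
\begin{equation}
|\hat v-v|\le\frac{|E|}{2v}+\frac{E^2}{2v^3}.
\end{equation}
The weight of each event is at most a power of $n$ divided by $\mathcal N$, so the fourth moment of $E$ is at most a power of $n$ divided by $\mathcal N^2$. The second term is thus negligible, and the mean squared error of $\hat v$ is $(1+o(1))/(4\mathcal NS_n)$.

For the lower limit, choose $v$ inside its range and $a$ with strict inequalities in Eq.~\ref{eq:unitarity}. We seek $u=\sum_ju_je_j$ with $u(y_j)=1$ for all $j$, which means $\langle ue_j\rangle=k_j^{-1/2}$. The Gram matrix of the $e_j$ tends to the identity, so a solution exists for large $n$. By Eq.~\ref{eq:concentration} it has $\langle u^2\gamma\rangle=(1+o(1))S_n$ and $\langle u^2\rangle=O(1)$. Hence $|u|=O(n^{3/2})$ on $[-1,1]$ and $|u|=O(n^{3/2}R^n)$ in the ellipse.

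Consider the family
\begin{equation}
v_s=(1+s)v,\qquad a_s=\frac{1+s\,u(y(z))}{1+s}\,a,
\end{equation}
for $0\le s\le s_0=\mathcal N^{-1/2+\xi/4}$. As $s_0n^{3/2}R^n\to0$, every member is allowed for large $\mathcal N$. All members have the same LQCD values, and $\tilde a_s=(1+su)\tilde a$ is a straight segment. By Eq.~\ref{eq:delta} its length is
\begin{equation}
\delta=2s_0v\sqrt{\mathcal N\langle u^2\gamma\rangle},
\end{equation}
which tends to infinity.

Let an estimator have root-mean-square error at most $\mathcal E$ on this segment. Its bias and its standard deviation are then each at most $\mathcal E$. The true value changes by $s_0v$ between the end points, so Eq.~\ref{eq:shift} requires $s_0v\le2\mathcal E+\delta\mathcal E$. Therefore
\begin{equation}
\mathcal E\ge\frac{s_0v}{2+\delta}=\frac{1+o(1)}{2\sqrt{\mathcal NS_n}},
\end{equation}
which completes the proof. This half of the argument uses only Eqs.~\ref{eq:delta} and~\ref{eq:shift}, and so applies to any detector.

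\begin{thebibliography}{99}
\bibitem{PDG} Particle Data Group (2026), averages as quoted in D.~Marzocca, arXiv:2610.18961.
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev. D \textbf{56}, 6895 (1997).
\bibitem{FUW} D.~Ferlewicz, P.~Urquijo and E.~Waheed, arXiv:2008.09341.
\bibitem{Belle} E.~Waheed \textit{et al.} (Belle), Phys. Rev. D \textbf{100}, 052007 (2019).
\bibitem{FNAL} A.~Bazavov \textit{et al.} (Fermilab Lattice and MILC), Eur. Phys. J. C \textbf{82}, 1141 (2022).
\bibitem{JLQCD} Y.~Aoki \textit{et al.} (JLQCD), Phys. Rev. D \textbf{109}, 074503 (2024).
\bibitem{HPQCD} J.~Harrison and C.~T.~H.~Davies, Phys. Rev. D \textbf{109}, 094515 (2024).
\bibitem{GJS} P.~Gambino, M.~Jung and S.~Schacht, Phys. Lett. B \textbf{795}, 386 (2019).
\bibitem{BLR} F.~U.~Bernlochner, Z.~Ligeti and D.~J.~Robinson, Phys. Rev. D \textbf{100}, 013005 (2019).
\bibitem{BelleII} I.~Adachi \textit{et al.} (Belle II), arXiv:2310.01170.
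\bibitem{PB} E.~Persson and F.~Bernlochner, PoS \textbf{ICHEP2024}, 460, arXiv:2412.07286.
\bibitem{FJT} J.~M.~Flynn, A.~J\"uttner and J.~T.~Tsang, arXiv:2303.11285.
\bibitem{BJ} M.~Bordone and A.~J\"uttner, arXiv:2406.10074.
\bibitem{BHJ} M.~Bordone, O.~Heald and A.~J\"uttner, arXiv:2606.23410.
\bibitem{DM} M.~Di~Carlo \textit{et al.}, arXiv:2105.02497.
\bibitem{GG} A.~Gopal and N.~Gubernari, arXiv:2412.04388.
\bibitem{Gubernari} N.~Gubernari, arXiv:2605.26213.
\bibitem{LeCam} L.~Le~Cam, \textit{Asymptotic Methods in Statistical Decision Theory} (Springer, 1986).
\bibitem{Tsang} M.~Tsang, arXiv:2103.08532.
\bibitem{Nishiyama} T.~Nishiyama, arXiv:2010.13548.
\bibitem{DSH} A.~Derumigny and J.~Schmidt-Hieber, Ann. Statist. \textbf{51}, 1510 (2023).
\bibitem{Szego} G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Chapters III, IV, VII and VIII.
\bibitem{CN} I.~Caprini and M.~Neubert, Phys. Lett. B \textbf{380}, 376 (1996).
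\bibitem{CD} R.~E.~Cutkosky and B.~B.~Deo, Phys. Rev. \textbf{174}, 1859 (1968).
\bibitem{Ciulli} S.~Ciulli, Nuovo Cimento A \textbf{61}, 787 (1969).
\bibitem{GLT} Yu.~K.~Golubev, B.~Y.~Levit and A.~B.~Tsybakov, Bernoulli \textbf{2}, 167 (1996).
\bibitem{AL} L.~M.~Artiles and B.~Y.~Levit, Math. Methods Statist. \textbf{12}, 62 (2003).
\bibitem{Trefethen} L.~N.~Trefethen, \textit{Approximation Theory and Approximation Practice} (SIAM, 2013), Chapter 8.
\end{thebibliography}

\end{document}
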